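\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\as}{\alpha_\text{s}}
\newcommand{\cf}{C_\text{F}}
\newcommand{\ca}{C_\text{A}}
\newcommand{\tf}{T_\text{F}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\order}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\G}{\widetilde\Gamma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Li}{Li}

\title{Soft and mass logarithms in heavy-quark spectra:\\
one formula for the 4- and 5-flavor schemes\\ at NNLL and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the endpoint of the $b$-quark energy spectrum in the decay of a color singlet. The massive and massless resummations of this spectrum have so far been joined at NLL$'$ accuracy. We derive a single Mellin-space formula that joins them at any logarithmic order. It holds for every value of $Nm^2/q^2$, keeps the exact mass dependence at large $N$, and needs no interpolating function. We give it explicitly at NNLL, including a term due to $b$-quark loops that first appears at this order, and we show that published results fix it completely at N$^3$LL. At first order we prove that its error is $\mathcal{O}(\log(q^2/m^2)/N)$, uniformly in the mass away from the pair threshold.
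\end{abstract}

\section{Introduction}
We study the decay
\begin{equation}
h(q)\to b(p_1)+\bar b(p_2)+X(k)
\end{equation}
when the observed quark takes almost all the energy available to it. With $Q^2=q^2$ and $m$ the pole mass, we define
\begin{equation}
x=\frac{2p_1\cdot q}{Q^2},\qquad \tau=1-x=\frac{(q-p_1)^2-m^2}{Q^2},\qquad \xi=\frac{m^2}{Q^2},
\end{equation}
and we look at the large-$N$ behavior of
\begin{equation}
\G(N,\xi)=\frac1{\Gamma_0}\int_0^1\de x\,x^{N-1}\frac{\de\Gamma}{\de x}.
\end{equation}
We take $h$ to be a scalar coupled only to the $b$ quark, and the other four flavors to be massless. The Born rate $\Gamma_0$ has its exact mass dependence and the $\overline{\rm MS}$ Yukawa coupling at the scale $Q$.

Two resummations are available. The massive (4-flavor) one keeps all powers of $\xi$, but it requires $N\xi\gg1$ and leaves some logarithms of $\xi$ unresummed~\cite{LOS,Gaggero}. The massless (5-flavor) one resums the logarithms of both $N$ and $\xi$, but it requires $N\xi\ll1$~\cite{CC}; it has been carried to NNLL and N$^3$LL~\cite{Bonino,Fickinger}. The limits $N\to\infty$ and $\xi\to0$ do not commute~\cite{Gaggero,CM}. Hence the FONLL rule~\cite{FONLL}, which adds two calculations and subtracts their common part, cannot be applied to them directly.

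Ghira~\cite{Ghira} and Ghira, Marzani and Ridolfi~\cite{GMR} joined the two results at NLL by keeping the mass of the unobserved antiquark. Their formula is defined piecewise, with boundaries at $\tau=\sqrt\xi$ and $\tau=\xi$ and an interpolating function in between. Ghira, Mai and Marzani added the $\order{\as}$ constants, reaching NLL$'$~\cite{GMM}. To our knowledge this is the best accuracy achieved so far. These constructions exponentiate one gluon per hemisphere, which is an NLL approximation. The two-loop emission density of Ref.~\cite{Bason} is a recent step beyond it.

In this paper we obtain a formula, Eq.~(\ref{eq:final}), that joins the two schemes at any logarithmic order. We use several tools developed for other observables:
\begin{itemize}
\item the massive jet function and the treatment of heavy-quark loops of Refs.~\cite{HLS,HPS};
\item the factorization of soft radiation off boosted heavy quarks~\cite{FHMS,Neubert,FMPY};
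\item the consistency argument that exponentiates rapidity logarithms~\cite{rapidity}.
\end{itemize}
A related one-loop interpolation for heavy-to-heavy decays is due to Aglietti and Ferrera~\cite{AF}. What is new here is the all-order combination, the control of its error for all $\xi$, and a way of writing it in which no coefficient becomes large for any value of $N\xi$.

Section~2 is a direct calculation. The all-order statements of Sections~3 and~4 rest on leading-power factorization by momentum modes, at the level of rigor usual in soft-gluon resummation.

\section{Large-$N$ structure at first order}
We write $a=\as/(4\pi)$, $\bar N=Ne^{\gamma_\text{E}}$ and
\begin{equation}
\begin{gathered}
y=N\xi,\qquad \bar y=\bar N\xi,\qquad L=\log\frac1\xi,\\
\beta=\sqrt{1-4\xi},\qquad \chi=\log\frac{1+\beta}{1-\beta},\qquad c=\coth\chi=\frac{1-2\xi}{\beta}.
\end{gathered}
\end{equation}
The velocities $v_i=p_i/m$ of the Born process satisfy $v_1\cdot v_2=\cosh\chi$. Throughout, $\xi\le\xi_0$ for some fixed $\xi_0<1/4$, which excludes the Coulomb region.

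Consider the emission of one gluon, to which we give a virtuality $k^2=\rho Q^2$ for later use. Let $\sigma=[(p_1+k)^2-m^2]/Q^2$ and $Y=\sigma+\tau$. The two tree diagrams give
\begin{equation}\label{eq:real}
\frac1{\Gamma_0}\frac{\de^2\Gamma}{\de\tau\,\de\sigma}=\frac{a\cf}{\beta}\left[\frac{4(1-Y)}{\sigma\tau}-\frac{2(2\xi+\rho)Y^2}{\sigma^2\tau^2}+\frac{2Y^2+4\rho}{\beta^2\sigma\tau}\right].
\end{equation}
Set $\lambda=\sqrt{x^2-4\xi}$ and $\varkappa=\sqrt{(\tau-\rho)^2-4\xi\rho}$. In the rest frame of $q-p_1$ one finds that the limits on $\sigma$ are
\begin{equation}\label{eq:limits}
\sigma_\pm=\rho+\frac{(\tau+\rho)(x-2\xi)\pm\lambda\varkappa}{2(\tau+\xi)},\qquad
\sigma_+\sigma_-=\frac{\rho(x-4\xi+\rho)+\xi\tau^2}{\tau+\xi}.
\end{equation}
For a real gluon, $\rho=0$, the integral over $\sigma$ is
\begin{equation}\label{eq:exact}
\frac1{\Gamma_0}\frac{\de\Gamma}{\de\tau}=a\cf\left\{\frac{4[(x-2\xi)W-2\lambda]}{\beta\tau}+\frac{\tau}{\beta^3}\left[2W+\frac{4\lambda}{\tau+\xi}+\frac{\lambda(x-2\xi)}{(\tau+\xi)^2}\right]\right\},
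\end{equation}
with $W=\log\{(x-2\xi+\lambda)^2/[4\xi(\tau+\xi)]\}$.

Fix $\tau_0<1-2\sqrt{\xi_0}$. For $\tau\le\tau_0$ we have, with constants that depend only on $\xi_0$ and $\tau_0$,
\begin{equation}
\begin{gathered}
\lambda=\beta+\order{\tau},\qquad W=2\chi-\log(1+\tau/\xi)+\order{\tau},\\
\lambda(x-2\xi)/\beta^3=1+\order{\tau+\xi},\qquad c=1+\order{\xi^2}.
\end{gathered}
\end{equation}
Since $\log(1+\tau/\xi)$ is smaller than both $\tau/\xi$ and $L$, it follows that
\begin{equation}\label{eq:singular}
\frac1{\Gamma_0}\frac{\de\Gamma}{\de\tau}=a\cf\left[\frac{8(c\chi-1)}{\tau}-\frac4\tau\log\left(1+\frac\tau\xi\right)+\frac{\tau}{(\tau+\xi)^2}+\order{L}\right].
\end{equation}
The remainder contributes $\order{L/N}$ to the moments. Replacing $x^{N-1}$ by $e^{-N\tau}$ has an effect of the same size, because the other terms are $\order{L/\tau}$ and the two weights differ by $\mathcal{O}\big((\tau+N\tau^2)e^{-(N-1)\tau}\big)$. The region $\tau>\tau_0$ is exponentially suppressed.

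The second and third terms of Eq.~(\ref{eq:singular}) transform into
\begin{align}\label{eq:g}
g(y)&=\int_0^\infty\de u\,e^{-yu}\left[\frac{u}{(1+u)^2}-\frac{4\log(1+u)}{u}\right]\nonumber\\
&=(1+y)e^yE_1(y)-1-4\int_y^\infty\frac{\de t}{t}\,e^tE_1(t),
\end{align}
where $E_1$ is the exponential integral. Its limits are
\begin{equation}\label{eq:glimits}
g\simeq-\frac4y\quad(y\to\infty),\qquad g\simeq-2\log^2\bar y-\log\bar y-1-\pi^2\quad(y\to0).
\end{equation}

The first term of Eq.~(\ref{eq:singular}) is eikonal emission, for which $\tau=2m\,v_2\cdot k/Q^2$. In the $\bar b$ rest frame, let $k_t$ and $\eta$ be the transverse momentum and rapidity of the gluon with respect to $\vec v_1$. Then $N\tau=2yk_t\cosh\eta/m$. In $4-2\epsilon$ dimensions, with $\mu_B=m/\bar y$, this contribution is
\begin{equation}
a\cf\frac{(\mu^2e^{\gamma_\text{E}})^\epsilon}{\Gamma(1-\epsilon)}\int\de\eta\,w(\eta)\int\frac{\de k_t^2}{k_t^{2+2\epsilon}}\,e^{-N\tau}
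=-a\cf\int\de\eta\,w(\eta)\left[\frac1\epsilon+2\log\frac{2\mu\cosh\eta}{\mu_B}\right]
\end{equation}
up to $\order{\epsilon}$, where
\begin{align}
w(\eta)&=[\tanh\eta-\tanh(\eta-\chi)]^2\nonumber\\
&=2c\int_0^\chi\de u\,\sech^2(\eta-u)-\sech^2\eta-\sech^2(\eta-\chi).
\end{align}
Using $\int\de\eta\,\sech^2(\eta-u)\log(2\cosh\eta)=2u\coth u$, the finite part is $a\cf\,s(\mu)$ with
\begin{align}
s(\mu)&=8(c\chi-1)\log\frac{\mu_B}{\mu}-8c\,T(\chi)+4c\chi+4,\label{eq:s}\\
T(\chi)&=\int_0^\chi\de u\,u\coth u=\frac{\chi^2}2+\frac{\pi^2}{12}+\chi\log(1-e^{-2\chi})-\frac12\Li_2(e^{-2\chi}).
\end{align}
The pole cancels against the one-loop scalar form factor~\cite{BL,Bernreuther}. At $\mu=m$, and in our normalization, the finite virtual correction is $a\cf h$ with
\begin{equation}\label{eq:h}
h=8\chi(c-\beta)+4c\left[\pi^2-4T(\chi/2)\right]+4+6L.
\end{equation}
We have therefore shown that, uniformly for $0<\xi\le\xi_0$,
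\begin{equation}\label{eq:oneloop}
\G(N,\xi)=1+a\cf\left[h+s(m)+g(y)+\order{L/N}\right]+\order{a^2}.
\end{equation}
At small $\xi$ the square bracket becomes
\begin{equation}\label{eq:twolimits}
\begin{aligned}
&2L^2+2L-8(L-1)\log\bar N+8+2\pi^2, && y\gg1,\\
&{-2}\log^2\bar N-(4L-7)\log\bar N+3L+7+\pi^2, && y\ll1.
\end{aligned}
\end{equation}
The logarithms are those of the two schemes as given in Ref.~\cite{Ghira}. The constants can be checked against the total rate. The second line corresponds to a $\delta(\tau)$ coefficient $3L+7+4\pi^2/3$. At $\xi\to0$ the regular part of Eq.~(\ref{eq:exact}) integrates to $-3L+10-4\pi^2/3$. The sum gives the known correction $17\cf a$~\cite{BL}.

The dependence on $\rho$ tells us which scales enter the coupling. It determines the terms with any number of light-quark bubbles in the gluon line~\cite{dispersive}. Integrating Eq.~(\ref{eq:real}) with the help of Eq.~(\ref{eq:limits}), at leading power in $\tau\sim\xi\ll1$ and for any allowed $\rho$, we find
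\begin{align}\label{eq:bubble}
\frac{\tau}{a\cf\Gamma_0}\frac{\de\Gamma}{\de\tau}={}&4\log\frac{(\tau+\rho+\varkappa)^2}{4\rho(\tau+\xi)}-\frac{\varkappa}{\tau+\xi}\left(4+\frac{4\xi+2\rho}{\tau}-\frac{\tau+\rho}{\tau+\xi}\right)\nonumber\\
&-4\log\left(1+\frac{\xi\tau^2}{\rho}\right)-\frac{4\xi\tau^2}{\rho+\xi\tau^2}.
\end{align}
The first line is homogeneous of degree zero in $(\tau,\xi,\rho)$. It depends only on $m^2$, $k^2$ and the mass of the recoiling system. The second line depends only on $k^2/(m\tau)^2$. Nothing happens at the wide-angle scale $k^2\sim(Q\tau)^2$, whose crossing of $m^2$ is the origin of the boundary $\tau=\sqrt\xi$ in Refs.~\cite{Ghira,GMR}. We now extend this structure to all orders.

\section{From the 4-flavor to the 5-flavor scheme}
We need two factorization formulas whose domains overlap. All functions below are $\overline{\rm MS}$-renormalized, and error estimates hold order by order in $\as$, up to logarithms. We denote by $a_4$ and $a_5$ the couplings with four and five flavors.

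\paragraph{The soft region.}
For $y\gg1$ and any $\xi$, all radiation is soft and both heavy quarks act as Wilson lines $Y_i$ along $v_i$. This is the massive scheme~\cite{LOS,Gaggero}:
\begin{equation}\label{eq:four}
\G=\G^{(4)}\left[1+\order{1/y}\right],\qquad \G^{(4)}=\mathcal H(\xi,\mu)\,\mathcal S(\chi,\mu_B,\mu).
\end{equation}
Here $\mathcal H$ is the squared on-shell form factor with its infrared poles subtracted, and
\begin{equation}\label{eq:Sdef}
\mathcal S=\frac1{N_c}\,\text{tr}\,\langle0|\,\overline{\rm T}[Y_2^\dagger Y_1]\,e^{-2Nm\,v_2\cdot\hat P/Q^2}\,{\rm T}[Y_1^\dagger Y_2]\,|0\rangle
\end{equation}
is evaluated with four flavors, $\hat P$ being the total radiated momentum. It obeys
\begin{equation}
\frac{\de\log\mathcal S}{\de\log\mu}=-2\gamma_\text{soft}(\chi,a_4),
\end{equation}
where $\gamma_\text{soft}$ is the real part of the time-like cusp anomalous dimension. The one-loop terms of $\mathcal H$ and $\mathcal S$ are Eqs.~(\ref{eq:h}) and~(\ref{eq:s}).

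\paragraph{The quasi-collinear region.}
Now let $\xi\sim1/N\sim\theta^2\ll1$, with $p_1^+\simeq Q$. A momentum $k$ emitted outside the recoiling jet increases $\tau$ by $k^+/Q$. Besides the hard modes, the following scalings of $(k^+,k^-,k_t)/Q$ must be considered.
\begin{itemize}
\item $(\theta^2,1,\theta)$: modes collinear to the $\bar b$. They are summed inclusively and build a massive jet function.
\item $(1,\theta^2,\theta)$ and $(\theta,\theta,\theta)$: modes collinear to the $b$, and soft modes with virtuality $m^2$. They have $k^+/Q\gg1/N$, so they can only be virtual.
\item $\theta^2(1,\theta^2,\theta)$: soft-collinear radiation off the $b$, at the scale $\mu_S=m/\bar N$.
\item $\theta^2(1,1,1)$: wide-angle radiation. It sees two light-like lines, and only $k^+$ is measured. Its integrals are scaleless by boost invariance.
\end{itemize}
The sectors couple to each other only through Wilson lines, as in the two-jet factorization of Ref.~\cite{HLS}. Loops of $b$ quarks produce rapidity divergences that cancel among them.

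We assign to the first sector the ``universal'' jet function defined in Eq.~(2.10) of Ref.~\cite{HLS}. It is free of rapidity divergences, has the massless five-flavor anomalous dimension, and tends to the massless jet function as $m\to0$. Let $\widetilde J$ be its Laplace transform with respect to $p^2-m^2$, with conjugate variable $N/Q^2$.

The product $X$ of all the remaining low-energy factors is then also free of rapidity divergences. It can depend on $Q$ only through $p_1^+$ and through the variable $N/Q$ conjugate to $k^+$. By boost invariance only the product of the two can appear, so $X=X(N,m,\mu)$ is independent of $Q$.

We may thus identify $X$ by taking $y\to0$. In that limit the massless scheme applies. Its coefficient function is the massless squared form factor $H$ times the massless jet function~\cite{CC,Fickinger}. Hence $X$ is the large-$N$ limit $\widetilde D$ of the perturbative fragmentation function, and for all $y$
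\begin{equation}\label{eq:five}
\G=\G^{(\text{qc})}\left[1+\order{\xi,1/N}\right],\qquad
\G^{(\text{qc})}=H(Q,\mu)\,\widetilde J(Q^2/\bar N,m,\mu)\,\widetilde D(N,m,\mu).
\end{equation}
The product is independent of $\mu$, and with five flavors~\cite{BNP}
\begin{equation}\label{eq:rg5}
\frac{\de\log H}{\de\log\mu}=2A\log\frac{Q^2}{\mu^2}+4\gamma^q,\qquad
\frac{\de\log\widetilde D}{\de\log\mu}=-2A\log\bar N+2\gamma^\phi,
\end{equation}
where $A=4\cf a+\dots$ is the light-like cusp anomalous dimension. The one-loop jet function~\cite{FHMS,HLS} transforms into
\begin{equation}\label{eq:J1}
\widetilde J=1+a\cf\left[4L_J^2-4(L_m+1)L_J+2L_m^2+L_m+8+\frac{\pi^2}3+g(y)\right],
\end{equation}
with $L_J=\log[Q^2/(\bar N\mu^2)]$ and $L_m=\log(m^2/\mu^2)$. It contains the same function $g$ that we found in full QCD.

\paragraph{The overlap.}
For $1/N\ll\xi\ll1$ both formulas hold. The rest frames of the two quarks are then far apart in rapidity, and $\mathcal S$ splits into one factor for each~\cite{FMPY}:
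\begin{equation}
\mathcal S\to B(\mu_B,\mu)\,S(\mu_S,\mu).
\end{equation}
Here $B$ is the heavy-quark jet function of Ref.~\cite{JSS} and $S$ is the soft fragmentation function. They obey, with four flavors,
\begin{equation}\label{eq:rg4}
\frac{\de\log B}{\de\log\mu}=-2A\log\frac{\mu_B}\mu+2\gamma^B,\qquad
\frac{\de\log S}{\de\log\mu}=2A\log\frac{\mu_S}\mu+2\gamma^S.
\end{equation}
We call $B_0$ and $S_0$ their values at $\mu=\mu_B$ and $\mu=\mu_S$ respectively, and we write $B_0(\mu)$ for $B_0(a_4(\mu))$, and so on. With $\mathcal H_\text{as}$ the leading term of $\mathcal H$ at small $\xi$, the common limit of the two formulas is
\begin{equation}\label{eq:overlap}
\G^{(4,0)}=\mathcal H_\text{as}\,B\,S.
\end{equation}

Set $\mu=m$ and define three ratios: $M_D=\widetilde D/S$, $M_H=\mathcal H_\text{as}/H$, and $M_J$, the leading term of $\widetilde J/B$ at large $y$. Apart from $\as(m)$, they depend only on $\bar N$, $\xi$ and $\bar y$ respectively. The equality of Eqs.~(\ref{eq:four}) and~(\ref{eq:five}) in the overlap reads
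\begin{equation}
\log M_J(\bar N\xi)+\log M_D(\bar N)=\log M_H(\xi).
\end{equation}
We now argue as in Ref.~\cite{rapidity}. Differentiating with respect to both $\log N$ and $\log\xi$ shows that $\log M_J$ is linear in $\log\bar y$. The other two terms are then linear as well, and to all orders
\begin{equation}\label{eq:kappa}
M_D=Z_D\,\bar N^{\kappa},\qquad M_J=Z_J\,\bar y^{-\kappa},\qquad M_H=Z_DZ_J\,\xi^{-\kappa},
\end{equation}
where $Z_D$, $Z_J$ and $\kappa$ are series in $\as(m)$ with constant coefficients.

The exponent $\kappa$ comes from $b$-quark loops attached to two light-like Wilson lines. It is the same quantity that governs the flavor threshold of a parton density at large $N$, $f^{(5)}\propto\bar N^\kappa f^{(4)}$ at $\mu=m$, and it is known to three loops~\cite{HPS}. Its first term is
\begin{equation}\label{eq:kappa2}
\kappa=-\frac{224}{27}\cf\tf\,a^2(m)+\order{a^3}.
\end{equation}
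The two-loop massive form factor~\cite{BM} and the two-loop fragmentation function~\cite{MM} both contain this number, as Eq.~(\ref{eq:kappa}) requires.

\section{Final resummed expression}
Equation~(\ref{eq:overlap}) is the all-order double-counting term. We remove it by division, that is, we apply the FONLL rule to the logarithm of the moments:
\begin{equation}\label{eq:composite}
\G^{(\text{res})}=\frac{\G^{(4)}\,\G^{(\text{qc})}}{\G^{(4,0)}}.
\end{equation}
Its error can be estimated in two ways:
\begin{align}
\log\frac{\G}{\G^{(\text{res})}}&=\log\frac{\G}{\G^{(\text{qc})}}-\log\frac{\G^{(4)}}{\G^{(4,0)}}=\order{\xi,1/N},\\
\log\frac{\G}{\G^{(\text{res})}}&=\log\frac{\G}{\G^{(4)}}-\log\frac{\G^{(\text{qc})}}{\G^{(4,0)}}=\order{\frac1{N\xi}}.
\end{align}
We use the first for $\xi<N^{-1/2}$ and the second otherwise. At each order the error is then at most $N^{-1/2}$ times logarithms, for every $\xi\le\xi_0$. Any positive power of $\xi$ in the first line would still give a power-suppressed error. At first order, Eq.~(\ref{eq:oneloop}) gives the sharper bound $L/N$.

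It remains to remove all large logarithms from the coefficients. The difficulty lies in $\widetilde J$, which has one scale for $y\ll1$ and two for $y\gg1$. We introduce
\begin{equation}
\mu_J^2=m^2+\frac{Q^2}{\bar N},\qquad \hat\mu_B=\frac{m}{1+\bar y},
\end{equation}
and we define $\hat J$ by the identity
\begin{equation}\label{eq:Jhat}
\widetilde J\big|_{\mu=\mu_J}=\hat J\big(y,a_5(\mu_J)\big)\,F(1+\bar y),\qquad
F(z)=z^{-\kappa}\,\frac{B(m/z,m)}{B_0(m)}.
\end{equation}

Every perturbative coefficient of $\hat J$ is bounded on $0<y<\infty$. Each one is continuous, so it is enough to examine the two ends.

As $y\to0$, each order of $F(1+\bar y)-1$ is $\order{y}$, because $F(1)=1$. Re-expanding $a_4(m)$ in $a_5(\mu_J)$ only multiplies it by powers of $\log y$. Moreover $\mu_J^2\simeq Q^2/\bar N$, so $\hat J$ tends to the massless jet function at its natural scale, which has constant coefficients.

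As $y\to\infty$, we have $\mu_J=m[1+\order{1/y}]$, and $F(1+\bar y)/F(\bar y)\to1$ order by order. Equation~(\ref{eq:kappa}) then gives $\hat J\to Z_JB_0(m)$, which again has constant coefficients. This proves the claim.

We now evaluate Eq.~(\ref{eq:five}) at $\mu=\mu_J$. We evolve $H$ from $Q$ and $\widetilde D$ from $m$ with Eq.~(\ref{eq:rg5}), insert Eqs.~(\ref{eq:kappa}) and~(\ref{eq:Jhat}), and solve Eq.~(\ref{eq:rg4}) for $B$ and $S$. In the ratio $\G^{(4)}/\G^{(4,0)}$ we evolve $\mathcal S/(BS)$ from $\mu_S$ to $m$. Since $\mu_B/\mu_S=1/\xi$, its anomalous dimension is $-2\,\delta\gamma$, where
\begin{equation}
\delta\gamma=\gamma_\text{soft}-A\,L+\gamma^B+\gamma^S.
\end{equation}
The result is
\begin{equation}\label{eq:final}
\boxed{\;\G^{(\text{res})}(N,\xi)=\mathcal C\,\exp\left[\mathcal E_5+\mathcal E_4\right]\;}
\end{equation}
with
\begin{align}
\mathcal E_5={}&-\int_{\mu_J}^{Q}\frac{\de\mu}\mu\left[2A\log\frac{Q^2}{\mu^2}+4\gamma^q\right]-\int_m^{\mu_J}\frac{\de\mu}\mu\left[2A\log\bar N-2\gamma^\phi\right],\\
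\mathcal E_4={}&\int_{\hat\mu_B}^{m}\frac{\de\mu}\mu\left[2A\log\frac\mu{\hat\mu_B}+2\gamma^B\right]-\int_{\mu_S}^{m}\frac{\de\mu}\mu\left[2A\log\frac\mu{\mu_S}-2\gamma^S+2\,\delta\gamma\right]\nonumber\\
&+\kappa\log\frac{\bar N}{1+\bar y},\\
\mathcal C={}&H(Q,Q)\,\hat J\,Z_D\,\frac{B_0(\hat\mu_B)}{B_0(m)}\,S_0(\mu_S)\left[\frac{\mathcal H}{\mathcal H_\text{as}}\right]_{\mu=m}\left[\frac{\mathcal S}{BS}\right]_{\mu=\mu_S}.\label{eq:C}
\end{align}
The integrands are evaluated with five flavors and $a_5(\mu)$ in $\mathcal E_5$, and with four flavors and $a_4(\mu)$ in $\mathcal E_4$.

The coefficients of $\delta\gamma$, and of the logarithms of the two brackets in Eq.~(\ref{eq:C}), depend only on $\xi$ and vanish as $\xi\to0$. They are therefore bounded for $\xi\le\xi_0$. Together with the property of $\hat J$, this shows that \emph{all coefficients in Eq.~(\ref{eq:final}) are bounded uniformly in $N$ and $\xi$}.

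Let $\mathcal L$ be the larger of $\log N$ and $L$, count $\as\mathcal L\lesssim1$, and assume $\mu_S\gg\Lambda_\text{QCD}$. Suppose that we keep
\begin{itemize}
\item $A$ and the running of the coupling to $k+1$ loops;
\item $\gamma^q,\gamma^\phi,\gamma^B,\gamma^S,\delta\gamma,\kappa$ and the relation between $a_4(m)$ and $a_5(m)$ to $k$ loops;
\item the factors in $\mathcal C$ to $k-1$ loops.
\end{itemize}
The terms omitted from $\log\G^{(\text{res})}$ are then of order $\as^{k+2}\mathcal L^2$, $\as^{k+1}\mathcal L$ and $\as^k$, all of which are $\mathcal{O}(\as^k)$. This is N$^k$LL accuracy, and it holds for all $y$, including the transition region $y\sim1$.

\paragraph{NNLL.}
The one-loop boundary values are~\cite{CC,JSS,BNshape,GK}
\begin{equation}
\begin{gathered}
H(Q,Q)=1+a\cf\left(\tfrac{7\pi^2}3-4\right),\qquad S_0=1-\tfrac{5\pi^2}6a\cf,\\
B_0=1+a\cf\left(4+\tfrac{\pi^2}6\right),\qquad Z_D=1+a\cf\left(4+\tfrac{\pi^2}6\right).
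\end{gathered}
\end{equation}
Hence
\begin{align}\label{eq:CNNLL}
\frac{\log\mathcal C}{\cf}={}&a_5(Q)\left(\frac{7\pi^2}3-4\right)+a_5(\mu_J)\,\hat\jmath(y)+a_4(m)\,\delta h\nonumber\\
&+a_4(\hat\mu_B)\left(4+\frac{\pi^2}6\right)+a_4(\mu_S)\left(\delta s-\frac{5\pi^2}6\right).
\end{align}
Let $\ell=\log(1+\bar y)$ and $r=\log(1+1/\bar y)$. At $\mu=\mu_J$ we have $L_J=-\ell$ and $L_m=-r$ in Eq.~(\ref{eq:J1}), while $F=1+4a\cf(\ell^2+\ell)$. This gives $\hat\jmath$. Subtracting the small-$\xi$ limits from $h$ and $s(\mu_S)$ gives $\delta h$ and $\delta s$:
\begin{align}
\hat\jmath(y)&=2r^2-r-4r\ell+8+\frac{\pi^2}3+g(y),\\
\delta h&=8\chi(c-\beta)+4c\left[\pi^2-4T(\chi/2)\right]+2L^2-\frac{8\pi^2}3,\\
\delta s&=8c\left[\chi L-T(\chi)\right]+4(c\chi-L)-4L^2+\frac{2\pi^2}3.
\end{align}
By Eq.~(\ref{eq:glimits}), $\hat\jmath$ tends to $7-2\pi^2/3$ as $y\to0$ and to $8+\pi^2/3$ as $y\to\infty$.

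Continuing the two-loop cusp anomalous dimension~\cite{cusp2} by $\chi\to\chi-i\pi$ and taking the real part, we obtain
\begin{align}
\delta\gamma={}&A\,(c\chi-L)+8\cf\ca a^2\left[f(\chi)-\pi^2(c-1)(c\chi-1)\right]+\order{a^3},\\
f(\chi)={}&c^2\left[\Li_3(e^{-2\chi})+\chi\Li_2(e^{-2\chi})-\zeta_3+\zeta_2\chi+\tfrac13\chi^3\right]+\zeta_2+\zeta_3+\chi^2\nonumber\\
&+c\left[\Li_2(e^{-2\chi})-2\chi\log(1-e^{-2\chi})-\zeta_2(1+\chi)-\chi^2-\tfrac13\chi^3\right].
\end{align}
We expand the other anomalous dimensions as $\gamma=\sum_{j\ge1}\gamma_ja^j$ and set $t=\tf n$ for $n$ flavors. They are~\cite{BNP,JSS,BNshape}
\begin{align}
A_1&=4\cf,\qquad \gamma^q_1=-3\cf,\qquad\gamma^\phi_1=3\cf,\qquad\gamma^B_1=\gamma^S_1=2\cf,\nonumber\\
A_2&=4\cf\left[\left(\tfrac{67}9-\tfrac{\pi^2}3\right)\ca-\tfrac{20}9t\right],\nonumber\\
A_3&=4\cf\Big[\left(\tfrac{245}6-\tfrac{134\pi^2}{27}+\tfrac{11\pi^4}{45}+\tfrac{22\zeta_3}3\right)\ca^2-\left(\tfrac{418}{27}-\tfrac{40\pi^2}{27}+\tfrac{56\zeta_3}3\right)\ca t\nonumber\\
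&\qquad\qquad-\left(\tfrac{55}3-16\zeta_3\right)\cf t-\tfrac{16}{27}t^2\Big],\nonumber\\
\gamma^q_2&=\cf\left[\left(-\tfrac32+2\pi^2-24\zeta_3\right)\cf+\left(-\tfrac{961}{54}-\tfrac{11\pi^2}6+26\zeta_3\right)\ca+\left(\tfrac{130}{27}+\tfrac{2\pi^2}3\right)t\right],\nonumber\\
\gamma^\phi_2&=\cf\left[\left(\tfrac32-2\pi^2+24\zeta_3\right)\cf+\left(\tfrac{17}6+\tfrac{22\pi^2}9-12\zeta_3\right)\ca-\left(\tfrac23+\tfrac{8\pi^2}9\right)t\right],\nonumber\\
\gamma^B_2&=\cf\left[\left(\tfrac{698}{27}-\tfrac{23\pi^2}{18}-10\zeta_3\right)\ca+\left(-\tfrac{232}{27}+\tfrac{2\pi^2}9\right)t\right],\nonumber\\
\gamma^S_2&=\cf\left[\left(-\tfrac{110}{27}-\tfrac{\pi^2}{18}+18\zeta_3\right)\ca-\left(\tfrac8{27}+\tfrac{2\pi^2}9\right)t\right].
\end{align}
With Eq.~(\ref{eq:kappa2}), three-loop running and $a_4(m)=a_5(m)[1-\frac{14}3a_5^2(m)]$~\cite{CKS}, this completes the NNLL result.

The term proportional to $\kappa$ is not generated by changing the number of flavors in the coupling at $k_t=m$, as is done at NLL. It is a soft logarithm for $y\ll1$ and turns into a mass logarithm for $y\gg1$.

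We can check the result at two levels. At two loops, $f(0)=\zeta_3-1$ and the coefficients above satisfy $A_2-\gamma_2^B-\gamma_2^S+8\cf\ca f(0)=0$. This is the required vanishing of the space-like cusp anomalous dimension at zero angle. At one loop,
\begin{align}
\mathcal E_5&=a\cf\left[-2(L-r)^2+6(L-r)-r(4\log\bar N-3)\right],\nonumber\\
\mathcal E_4&=a\cf\left[4\ell^2+4\ell-4\log^2\bar N+4\log\bar N-8(c\chi-L)\log\bar N\right].
\end{align}
Adding Eq.~(\ref{eq:CNNLL}) and using $\log\bar N=L+\ell-r$, the auxiliary variables $\ell$ and $r$ drop out. The sum is $a\cf[h+s(m)+g(y)]$, in agreement with the direct calculation, Eq.~(\ref{eq:oneloop}).

\paragraph{N$^3$LL.}
For $k=3$ no new loop calculation is needed. The coupling and its threshold relation are known to the required order~\cite{CKS}, and $A_4$ is given in Ref.~\cite{HKM}. At three loops, $\gamma^q$ and $\gamma^\phi$ are in Ref.~\cite{BNP}, $\gamma^B$ in Ref.~\cite{Clavero}, $\gamma_\text{soft}$ in Ref.~\cite{GHKM} and $\kappa$ in Ref.~\cite{HPS}. The condition $\delta\gamma\to0$ at $\xi\to0$ then fixes $\gamma^S$. The two-loop factors of $\mathcal C$ are obtained as follows.
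\begin{itemize}
\item $H$ and $\mathcal H$ follow from the massless and massive scalar form factors~\cite{GK,Bernreuther}, and $B_0$ from Ref.~\cite{JSS}.
\item $S_0$ is the soft fragmentation function extracted in Ref.~\cite{Wang}. It differs from the $B$-meson shape function~\cite{BNshape} by a constant $4\pi^2\cf\ca$ at this order.
\item $Z_DS_0(m)$ is the term without $\log\bar N$ in the large-$N$ fragmentation function at $\mu=m$~\cite{MM}.
\item $\mathcal S$ is the Laplace transform of the soft function in Eq.~(3.1) of Ref.~\cite{LM}, with its reference vector set to $2v_2$.
\item $\hat J$ follows from the two-loop jet function of Ref.~\cite{HLS} and Eq.~(\ref{eq:Jhat}).
\end{itemize}
Explicitly, if $[\,\cdot\,]_2$ denotes the coefficient of $a_5^2(\mu_J)$,
\begin{align}
[\log\hat J]_2={}&[\log\widetilde J]_2-\tfrac83\cf b_4\,\ell^3-(A_2+4\cf b_4)\,\ell^2-4\cf b_5\,r(\ell^2+\ell)\nonumber\\
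&-\left[2\gamma^B_2+2\cf b_4\left(4+\tfrac{\pi^2}6\right)+\tfrac{224}{27}\cf\tf\right]\ell.
\end{align}
Here $\widetilde J$ is taken at $\mu=\mu_J$, $b_n=\frac{11}3\ca-\frac43\tf n$, and $A_2$ and $\gamma_2^B$ have four flavors.

Equation~(\ref{eq:final}) contains no step functions, so it continues directly to complex $N$. It can be inverted with the minimal prescription~\cite{MP}, which avoids the Landau singularity at $\mu_S\sim\Lambda_\text{QCD}$. Terms that vanish at large $N$ can be restored in the usual way, by including the regular part of the DGLAP evolution and matching to fixed order.

\section{Conclusions}
We have joined the 4-flavor and 5-flavor threshold resummations in a single formula that is valid at any logarithmic order and for any $N\xi$. It reduces to the massless result for $N\xi\ll1$. For $N\xi\gg1$ it reduces to the massive result, with exact mass dependence and with the logarithms of the mass resummed. The only transition is at $N\xi\sim1$: neither the boundary at $1-x=\sqrt\xi$ nor the interpolating function of Refs.~\cite{Ghira,GMR} is needed. The explicit NNLL result goes beyond the NLL$'$ accuracy of Ref.~\cite{GMM}. For a vector or axial current only $H$ and $\mathcal H$ change.

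At N$^3$LL we have identified every coefficient in terms of published results, but we have not evaluated them. We have treated the charm quark as massless and have not studied hadronization or the numerical size of the new terms. These steps will be needed for a comparison with data.

\end{document}
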